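\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[The lattice point remainder for random lattices]{The lattice point remainder of a convex body for random lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^n$, $n\geq3$, be any convex body with the origin in its interior. We show that for almost every unimodular lattice, the remainder in the count of lattice points in $RK$, divided by $R^{(n-1)/2}$, is an almost periodic function of $R$ in the sense of Besicovitch. It therefore has a limit distribution and an asymptotic mean square, which we express through the curvature function of $K$. This extends the planar theorems of Heath-Brown and Bleher to generic lattices in all higher dimensions, with no assumption on smoothness or curvature.
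\end{abstract}
\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body containing the origin in its interior, and let $\Lambda$ be a lattice of covolume one. The lattice point remainder and its normalized version are
$$E_\Lambda(R)=\#(\Lambda\cap RK)-\vol(K)R^n,\qquad F_\Lambda(R)=R^{-\frac{n-1}2}E_\Lambda(R).$$
In the plane the statistics of $F_\Lambda$ are well understood. For the circle problem Cram\'er \cite{Cramer} computed the mean square of $F_\Lambda$, and Heath-Brown \cite{HB} proved that $F_\Lambda(R)$ has a limit distribution when $R$ is drawn uniformly from a long interval. This was extended to shifted circles by Bleher, Cheng, Dyson and Lebowitz \cite{BCDL}, and to smooth ovals of positive curvature by Bleher \cite{Bleher}.

The corresponding statements in higher dimensions are false in general. For the ball and $\Lambda=\Z^n$ the mean square of $F_\Lambda$ grows logarithmically when $n=3$ \cite{Jarnik40}, and for $n\geq4$ the typical size of $E_\Lambda$ is $R^{n-2}$ (see \cite{Peter} for almost periodicity at that scale). The general mean square bounds of Iosevich, Sawyer and Seeger \cite{ISS} for smooth, positively curved bodies are of the same size as in these examples. On the positive side, Bleher and Bourgain \cite{BB} recovered the planar behavior for $\Z^n$ and a ball with a Diophantine center; see also Marklof \cite{Marklof} and Kang and Sobolev \cite{KS}. Their arguments use the arithmetic of sums of squares. For smooth, positively curved bodies, Colzani, Gariboldi and Gigante \cite{CGG} studied norms in which one also integrates over all translations.

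One expects the large fluctuations to disappear when the lattice is generic with respect to the invariant probability measure $\mu$ on $\cX=\SL_n(\Z)\backslash\SL_n(\R)$. Schmidt \cite{Schmidt} proved that $E_\Lambda(R)=O(R^{n/2+\e})$ for almost every $\Lambda$, and for the ball G\"otze \cite{Gotze} conjectured that $n/2$ can be replaced by $(n-1)/2$. Mean square bounds for the ball that match this conjecture, up to logarithms, were obtained by Jarn\'ik \cite{Jarnik31} for almost all orthogonal lattices, and by Holmin \cite{Holmin} (for $n\leq3$) and Kelmer \cite{Kelmer} on average over compact sets of lattices. These upper bounds leave open whether the theorems of Cram\'er, Heath-Brown and Bleher hold for a generic lattice. To our knowledge, for $n\geq4$ this was not known even for the ball.

We show that they hold for every convex body. To state the result, let $h(\xi)=\max_{y\in K}\xi\cdot y$ be the support function of $K$. By Alexandrov's theorem $h$ has a second order Taylor expansion at almost every $\xi$, and at such points we put
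$$f(\xi)=|\xi|^{-2}\det\big(D^2h(\xi)|_{\xi^\perp}\big).$$
This function is homogeneous of degree $-(n+1)$, and on the unit sphere it is the product of the principal radii of curvature. The integral $\int_{S^{n-1}}f^{n/(n+1)}$ is the \emph{affine surface area} of $K$. We write $\Lambda^*$ for the dual lattice.

\begin{thm}\label{t:main}
Let $n\geq3$ and let $K\subset\R^n$ be a convex body with the origin in its interior. For almost every $\Lambda\in\cX$ the trigonometric polynomials
$$P_N(R)=\frac1\pi\sum_{v\in\Lambda^*,\ 0<|v|\leq N}\sqrt{f(v)}\,\cos\Big(2\pi Rh(v)-\frac{(n+1)\pi}4\Big)$$
satisfy
$$\lim_{N\to\infty}\limsup_{T\to\infty}\frac1T\int_1^T|F_\Lambda(R)-P_N(R)|^2\,dR=0.$$
\end{thm}

\begin{rem}
The exceptional set depends on $K$, and the example of $\Z^n$ shows that it need not be empty. The theorem concerns averages over $R$, and it does not give the pointwise bound conjectured by G\"otze.
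\end{rem}

From Theorem \ref{t:main} we get the limit distribution and the mean square, together with a description of the bodies for which $R^{(n-1)/2}$ is the true order of the fluctuations.

\begin{cor}\label{c:law}
Let $K$ be as in Theorem \ref{t:main}. For almost every $\Lambda$ the distribution of $F_\Lambda(R)$, with $R$ uniform in $[1,T]$, converges as $T\to\infty$ to a probability measure $\nu_\Lambda$ of mean zero and finite variance
$$\sigma_\Lambda^2=\frac1{2\pi^2}\sum_{\lambda>0}\Big(\sum_{v\in\Lambda^*,\ h(v)=\lambda}\sqrt{f(v)}\Big)^2,$$
and
$$\int_1^TE_\Lambda(R)^2\,dR=\frac{\sigma_\Lambda^2}{n}\,T^n+o(T^n).$$
If $K$ has positive affine surface area then $\sigma_\Lambda>0$ for almost every $\Lambda$. Otherwise $\sigma_\Lambda=0$ for almost every $\Lambda$.
\end{cor}

When $K$ is the unit ball, $E_\Lambda$ is the remainder in Weyl's law for the flat torus $\R^n/\Lambda^*$. In this case we can identify the limit. Let $\Pi$ contain one vector from each pair $\pm v$ of primitive vectors of $\Lambda^*$, and let
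$$\varphi(t)=\sum_{k\geq1}k^{-\frac{n+1}2}\cos\Big(2\pi kt-\frac{(n+1)\pi}4\Big).$$

\begin{cor}\label{c:ball}
Let $K$ be the unit ball in $\R^n$, $n\geq3$. For almost every $\Lambda$ the measure $\nu_\Lambda$ is the law of
$$\frac2\pi\sum_{v\in\Pi}|v|^{-\frac{n+1}2}\varphi(\theta_v),$$
with $\theta_v$ independent and uniform in $[0,1]$. It has a density that extends to an entire function. For large $x$, both $-\log\nu_\Lambda([x,\infty))$ and $-\log\nu_\Lambda((-\infty,-x])$ are comparable to $x^{2n/(n-1)}$. In particular $\nu_\Lambda$ is not Gaussian.
\end{cor}

\subsection{Outline of the proof}
Poisson summation writes $F_\Lambda(R)$ as the sum of $R^{(n+1)/2}\widehat\chi_K(Rv)$ over the nonzero $v\in\Lambda^*$. For $R$ of size $T$ we discard the frequencies $|v|>T^{1/(20n)}$, using Rogers' variance bound and the Borel--Cantelli lemma in the manner of \cite{Schmidt}. For a generic lattice, the values of $h$ at the remaining frequencies are well separated unless the frequencies are proportional. The corresponding terms are then nearly orthogonal, and only the diagonal needs to be estimated.

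If $K$ is smooth and positively curved, the diagonal is handled by the stationary phase formula of Hlawka and Herz \cite{Hlawka,Herz}. For a general body we need a substitute that holds in almost every direction and for all $T$ at once. The average decay theorem of Brandolini, Hofmann and Iosevich \cite{BHI}, due to Podkorytov \cite{Pod} in the plane, controls only one value of $T$ at a time. We therefore decompose the boundary according to the distance from a supporting hyperplane, and bound a Sobolev norm of each piece uniformly in that distance. Where the boundary is trapped between two paraboloids this follows from a square function estimate. The remaining directions are covered by caps of small total weight, to which the same argument applies after an affine change of variables.

Section \ref{s:prelim} collects the geometric lemmas and the mean value formulas. The maximal estimate is proved in section \ref{s:max} and applied to $\widehat\chi_K$ in section \ref{s:fourier}. Theorem \ref{t:main} is proved in section \ref{s:ap}, and the corollaries in section \ref{s:law}.

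\section{Notation and preliminary results}\label{s:prelim}

\subsection{Notation}
Throughout, $n\geq3$ and $d=n-1$. We write $e(t)=e^{2\pi it}$ and $\widehat g(\xi)=\int g(y)e(-\xi\cdot y)\,dy$. Lebesgue measure is denoted by $|\cdot|$, closed Euclidean balls by $B_r(x)$, and $B_r=B_r(0)$. A number is \emph{dyadic} if it is an integer power of $2$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ may always depend on $n$. For a function on $(0,\infty)$ we set
$$\|g\|_T^2=\frac1T\int_T^{2T}|g(R)|^2\,dR.$$
We fix an even, smooth probability density $\kappa$ supported in $B_1\subset\R^d$, and put $\kappa_r(x)=r^{-d}\kappa(x/r)$.

\subsection{Sections of a convex function}
Let $\cC$ be the class of lower semicontinuous convex functions $\phi:\R^d\to\R\cup\{\infty\}$ whose domain $\{\phi<\infty\}$ is bounded and has nonempty interior. For $\phi\in\cC$ and $p\in\R^d$ let
$$\phi^*(p)=\max_x\,(p\cdot x-\phi(x)),\qquad \psi_p(x)=\phi(x)-p\cdot x+\phi^*(p).$$
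Then $\psi_p\geq0$, and we choose a point $x_p$ with $\psi_p(x_p)=0$. For $s>0$ the \emph{section} $S(p,s)=\{\psi_p\leq s\}$ is a convex body, and by convexity
\begin{equation}\label{e:dilate}
S(p,\lambda s)-x_p\subset\lambda\,(S(p,s)-x_p)\qquad(\lambda\geq1).
\end{equation}
To each section we attach a norm, a cell of slopes and a normalized volume:
$$\|u\|_{p,s}=\frac1s\max_{x,y\in S(p,s)}u\cdot(x-y),$$
$$Q(p,s)=\{p':\|p'-p\|_{p,s}\leq\tfrac14\},\qquad m(p,s)=s^{-d/2}|S(p,s)|.$$
By \eqref{e:dilate}, $\|u\|_{p,s}$ is non-increasing in $s$. By John's theorem,
\begin{equation}\label{e:john}
|Q(p,s)|\asymp\frac{s^d}{|S(p,s)|}=\frac{|S(p,s)|}{m(p,s)^2}.
\end{equation}
The next lemma is a form of the engulfing property from the theory of the Monge--Amp\`ere equation \cite{CG}.

\begin{lem}\label{l:engulf}
If $p'\in Q(p,s)$, then $|\psi_{p'}-\psi_p|\leq\frac12\max\{s,\psi_p\}$ on the domain of $\phi$. Consequently
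$$S(p,s/2)\subset S(p',s)\subset S(p,2s),\qquad \tfrac12\|\cdot\|_{p,s}\leq\|\cdot\|_{p',s}\leq2\|\cdot\|_{p,s}.$$
\end{lem}

\begin{proof}
Put $u=p'-p$. By \eqref{e:dilate} we have $|u\cdot(x-x_p)|\leq\frac14\max\{s,\psi_p(x)\}$. Moreover
$$\psi_{p'}(x)=\psi_p(x)-u\cdot(x-x_p)+\psi_{p'}(x_p),$$
and taking $x=x_{p'}$ shows that $0\leq\psi_{p'}(x_p)\leq s/4$. This gives the first claim, and hence the inclusions. The norms are then compared using \eqref{e:dilate}.
\end{proof}

\subsection{Covering by cells}
We need a Vitali type lemma with a bound for a weighted sum of the selected cells. The second selection in the proof is modeled on the use of Macbeath regions \cite{Macbeath} in cap coverings.

\begin{lem}\label{l:cover}
Let $\phi\in\cC$, $0<q<2$, and let $\mathcal P$ be a set of pairs $(p,s)$ with $s\leq1$ dyadic. There are countably many $(p_i,s_i)\in\mathcal P$, with cells $Q_i$, sections $S_i$ and $m_i=m(p_i,s_i)$, such that every $(p,s)\in\mathcal P$ satisfies $p\in Q_i$ and $s\leq s_i$ for some $i$, and
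$$\sum_im_i^q|Q_i|\ll_q\Big|\bigcup_iQ_i\Big|^{1-q/2}\Big|\bigcup_iS_i\Big|^{q/2}.$$
\end{lem}

\begin{proof}
Let $Q'(p,s)=\{p':\|p'-p\|_{p,s}\leq\frac1{20}\}$. For $s=1,\frac12,\frac14,\ldots$ in turn, add a maximal collection of pairs of height $s$ subject to all the chosen sets $Q'$ being disjoint. Given $(p,s)\in\mathcal P$, there are then an index $i$ with $s_i\geq s$ and a point $p'\in Q'(p,s)\cap Q'(p_i,s_i)$. By Lemma \ref{l:engulf},
$$\|p-p'\|_{p_i,s_i}\leq2\|p-p'\|_{p',s_i}\leq2\|p-p'\|_{p',s}\leq4\|p-p'\|_{p,s}\leq\tfrac15,$$
so $p\in Q_i$.

Next choose centered ellipsoids $\mathcal E_i$ and points $z_i$ with $z_i+\mathcal E_i\subset S_i\subset z_i+d\,\mathcal E_i$. Fix $\lambda>0$. Among the indices with $m_i>\lambda$, select a subset $I$ by the same procedure, now keeping the sets $z_i+\frac12\mathcal E_i$ disjoint. If $m_j>\lambda$, there are $i\in I$ with $s_i\geq s_j$ and a point $x\in S_j\cap(z_i+\frac12\mathcal E_i)$. For $p\in Q_j$ we have $\psi_p(x)\leq\frac32s_j$, so for all $y\in S_i$
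$$(p-p_i)\cdot(y-x)=(\psi_{p_i}-\psi_p)(y)-(\psi_{p_i}-\psi_p)(x)\leq3s_i.$$
Since $x+\frac12\mathcal E_i\subset S_i$ and $S_i-S_i\subset2d\,\mathcal E_i$, this gives $\|p-p_i\|_{p_i,s_i}\leq12d$. Using the disjointness in both selections and \eqref{e:john}, we get
$$\sum_{m_j>\lambda}|Q_j|\ll\Big|\bigcup_{m_j>\lambda}Q_j\Big|\ll\sum_{i\in I}|Q_i|\ll\lambda^{-2}\sum_{i\in I}|S_i|\ll\lambda^{-2}\Big|\bigcup_iS_i\Big|.$$
The left side is also $\ll|\bigcup_iQ_i|$. Integrating the smaller of the two bounds against $q\lambda^{q-1}d\lambda$ proves the lemma.
\end{proof}

\subsection{Touching paraboloids}
We also use a standard quantitative companion of Alexandrov's theorem.

\begin{lem}\label{l:touch}
For every $\eta>0$ there is $L=L(d,\eta)\geq1$ with the following property. If $U\subset B_{4d}\subset\R^d$ is open and convex and $g:U\to[0,2]$ is convex, then there is a compact set $Z\subset U$ with $|U\setminus Z|\leq\eta$ such that for each $x\in Z$ we have $B_{1/L}(x)\subset U$, the gradient $\nabla g(x)$ exists, and
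\begin{equation}\label{e:touch}
g(x+z)\leq g(x)+z\cdot\nabla g(x)+L|z|^2\qquad(|z|\leq1/L).
\end{equation}
Moreover, for $x\in Z$ and every point $y$ of differentiability,
\begin{equation}\label{e:grad}
|\nabla g(y)-\nabla g(x)|\leq4L|y-x|\qquad\text{if }|y-x|\leq1/(2L).
\end{equation}
\end{lem}

\begin{proof}
For small $r$ let $U_r$ be the set of points of $U$ at distance more than $r$ from $\partial U$. Then $|U\setminus U_{3r}|\ll r$. Testing against a cutoff function shows that the positive measure $\Delta g$ has mass $O(r^{-2})$ on $U_r$. By the Hardy--Littlewood maximal inequality, all $x\in U_{3r}$ outside a set of measure $O(r)$ are points of differentiability with $\Delta g(B_t(x))\leq r^{-3}t^d$ for all $t\leq2r$.

For such $x$ put $g_x(z)=g(x+z)-g(x)-z\cdot\nabla g(x)$. By Green's formula the mean of $g_x$ over $B_t$ is $O(r^{-3}t^2)$ for $t\leq 2r$. As $g_x$ is convex and nonnegative, $g_x(z)$ is at most $2^d$ times its mean over $B_{2|z|}$. Choosing $r$ small in terms of $\eta$ and passing to a compact subset gives \eqref{e:touch}. Finally $|z||\nabla g_x(z)|\leq\max_{B_{2|z|}}g_x$, which gives \eqref{e:grad}.
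\end{proof}

\subsection{Mean value formulas}
The formulas of Siegel \cite{Siegel} and Rogers \cite{Rogers} state that, for $n\geq3$ and Borel functions that are nonnegative or integrable,
\begin{align}
\int_\cX\sum_{v\in\Lambda\setminus\{0\}}g(v)\,d\mu(\Lambda)&=\int_{\R^n}g,\label{e:siegel}\\
\int_\cX\sum_{\substack{v,v'\in\Lambda\\ \text{linearly independent}}}g(v,v')\,d\mu(\Lambda)&=\int_{\R^n\times\R^n}g.\label{e:rogers}
\end{align}
A dependent pair of nonzero lattice vectors is uniquely of the form $(aw,bw)$, with $w\in\Lambda\setminus\{0\}$ and coprime integers $a>0$, $b\neq0$. Hence for real $g\in L^1\cap L^2$,
\begin{equation}\label{e:var}
\int_\cX\Big|\sum_{v\in\Lambda\setminus\{0\}}g(v)-\int g\Big|^2d\mu(\Lambda)=\sum_{a,b}\int g(aw)g(bw)\,dw\leq2\zeta(n/2)^2\|g\|_2^2 .
\end{equation}
Since $\Lambda\mapsto\Lambda^*$ preserves $\mu$, all three formulas also hold for sums over $\Lambda^*$.

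\section{A maximal estimate}\label{s:max}

Fix a nonnegative $\beta\in C_c^\infty((\frac12,2))$ with $\sum_{s\text{ dyadic}}\beta(t/s)=1$ for all $t>0$. For $\phi\in\cC$ define
$$I_{p,s}(\tau)=s^{-d/2}\int\beta\Big(\frac{\psi_p(x)}s\Big)\,e\Big(\frac{\tau\psi_p(x)}s\Big)\,dx,$$
$$G(p,s)^2=\int_\R|I_{p,s}(\tau)|^2(1+|\tau|)^{d-\frac34}\,d\tau.$$
Integrands are understood to vanish outside the domain of $\phi$. The goal of this section is the following bound.

\begin{thm}\label{t:max}
For $0<q<2$, $\phi\in\cC$, $p_0\in\R^d$ and $s_0>0$,
$$\int_{Q(p_0,s_0)}\sup_{j\geq0}G(p,2^{-j}s_0)^q\,dp\ll_qm(p_0,s_0)^q\,|Q(p_0,s_0)|.$$
\end{thm}

The statement is affine invariant. Indeed, let $A$ be an invertible matrix and $\tilde\phi(x)=\psi_{p_0}(x_{p_0}+Ax)/s_0$. If $p=p_0+s_0(A^t)^{-1}u$, then $\tilde\psi_u(x)=\psi_p(x_{p_0}+Ax)/s_0$. So the map $u\mapsto p$ takes cells to cells, and
\begin{equation}\label{e:affine}
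G(p,s_0s)=s_0^{-d/2}|\det A|\,\tilde G(u,s),\qquad m(p,s_0s)=s_0^{-d/2}|\det A|\,\tilde m(u,s).
\end{equation}

We begin with two estimates at a single height.

\begin{lem}\label{l:single}
Let $\phi\in\cC$ satisfy $\min\phi=\phi(0)=0$ and $\{\phi\leq4\}\subset B_D$, where $D\geq1$. Put $c=1/(100D)$.
\begin{enumerate}
\item[(i)] We have $\int_{|p|\leq c}G(p,1)^2\,dp\ll_D1$.
\item[(ii)] If in addition $\phi$ is $D'$-Lipschitz on $B_{D+2}$, then for some $C=C(d,D,D')$
$$\int_{|p|\leq c}(G(p,1)-C)_+^2\,dp\ll_{D,D'}\int_0^1\int_{B_{D+1}}|\nabla\phi-\nabla\phi*\kappa_\e|^2\,dx\,\frac{d\e}{\e^{3/2}}.$$
\end{enumerate}
\end{lem}

\begin{proof}
Implied constants depend on $D$, and in part (ii) also on $D'$. By convexity $|x|\leq D\max\{1,\phi(x)/4\}$, so for $|p|\leq c$ we have $|\psi_p-\phi|\leq\frac1{50}\max\{1,\phi\}$. Thus $\beta(\psi_p)$ is supported in $\{\frac14\leq\phi\leq3\}$. Let $b$ be a function with values in $[0,1]$, to be specified below, that equals $1$ on this set and vanishes outside $\{\frac18\leq\phi\leq4\}$. Put $u_\tau=b\,e(\tau\phi)$. Then $I_{p,1}$ is the convolution of a fixed Schwartz function with
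$$\tau\mapsto\int b\,e(\tau\psi_p)\,dx=e(\tau\phi^*(p))\,\widehat{u_\tau}(\tau p).$$
Take an even Schwartz function $\rho$ with $\widehat\rho=1$ on $B_c$ and $\widehat\rho=0$ outside $B_{2c}$. Let $\rho_\tau(x)=\tau^d\rho(\tau x)$ and $v_\tau=u_\tau*\rho_\tau$. Convolution with a Schwartz function is bounded on $L^2$ with a polynomial weight. So for any fixed $\tau_0\geq1$ and $|p|\leq c$,
\begin{equation}\label{e:G}
G(p,1)^2\ll_{\tau_0}1+\int_{\tau_0}^\infty|\widehat{v_\tau}(\tau p)|^2\tau^{d-\frac34}\,d\tau.
\end{equation}

For (i) take $b=\beta_1(\phi)$, with $\beta_1$ a fixed smooth function. By \eqref{e:G} and Plancherel's theorem it suffices to show $\|v_\tau\|_2^2\ll\tau^{-1/2}$. Since $v_\tau=O(1)$, we only need $\|v_\tau\|_1\ll\e$, where $\e=\tau^{-1/2}$.

Let $S=\{\phi\leq4\}$, and let $S'$ consist of the points of $S$ at distance more than $2\e$ from $\partial S$. The $2\e$-neighborhood of $\partial S$ has measure $O(\e)$, and $\int_{|z|>\e}|\rho_\tau|\ll\e$. Hence the integral of $|v_\tau|$ outside $S'$ is $O(\e)$. Within distance $\e$ of $S'$ we have $|\nabla\phi|\leq4/\e$. So for $|z|\leq\e$ and almost every $x\in S'$, convexity gives
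$$\big|u_\tau(x+z)-u_\tau(x)e(\tau z\cdot\nabla\phi(x))\big|\ll\frac{|z|}\e+\tau\,z\cdot(\nabla\phi(x+z)-\nabla\phi(x)).$$
On each line parallel to $z$ the function $z\cdot\nabla\phi$ is monotone, so the integral of the last term telescopes. The right side therefore has integral $O((|z|+\tau|z|^2)/\e)$ over $S'$. Moreover, where $u_\tau(x)\neq0$ we have $|\nabla\phi(x)|\geq\phi(x)/|x|\geq1/(8D)>2c$, and so
$$\int\rho_\tau(z)e(\tau z\cdot\nabla\phi(x))\,dz=\widehat\rho(\nabla\phi(x))=0.$$
Integrating against $\rho_\tau(z)$, we get $\int_{S'}|v_\tau|\ll\e+1/(\tau\e)\ll\e$.

For (ii), the Lipschitz condition lets us take $b$ smooth, with derivatives of each order $O(1)$. Again let $\e=\tau^{-1/2}$, and put $\phi_\e=\phi*\kappa_\e$ and $w=\phi-\phi_\e$ on $B_{D+1}$. If $\tau\geq\tau_0$ with $\tau_0$ large, then on the support of $b$
$$x\cdot\nabla\phi_\e(x)\geq\phi_\e(x)-\phi_\e(0)\geq\tfrac1{16},$$
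so $|\nabla\phi_\e|\geq6c$ there. Also $\partial^\alpha\nabla\phi_\e\ll_\alpha\e^{-|\alpha|}$. Integrating by parts $N$ times gives
$$\int b(x)\,e\big(\tau(\phi_\e(x)-p\cdot x)\big)\,dx\ll_N(\tau\e)^{-N}=\tau^{-N/2}\qquad(|p|\leq2c).$$
Hence $(b\,e(\tau\phi_\e))*\rho_\tau$ is uniformly smaller than any power of $\tau$. So is the integral of $|v_\tau|$ outside $B_{D+1}$. It follows that $\|v_\tau-v_\tau'\|_1\ll\tau^{-d}$, where $v_\tau'$ vanishes outside $B_{D+1}$ and is given inside by
$$v_\tau'(x)=\int\rho_\tau(x-y)\,b(y)\,e(\tau\phi_\e(y))\big(e(\tau w(y))-e(\tau w(x))\big)\,dy.$$
Thus \eqref{e:G} remains true with $v'_\tau$ in place of $v_\tau$. By Minkowski's inequality $\|v_\tau'\|_2\ll\|\nabla w\|_{L^2(B_{D+1})}$. Plancherel's theorem now gives
$$\int_{|p|\leq c}(G(p,1)-C)_+^2\,dp\ll\int_{\tau_0}^\infty\|\nabla w\|_{L^2(B_{D+1})}^2\,\tau^{-3/4}\,d\tau,$$
and the substitution $\tau=\e^{-2}$ finishes the proof.
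\end{proof}

To sum the bound in (ii) over all heights we use a square function estimate in the spirit of Dorronsoro \cite{Dor}.

\begin{lem}\label{l:square}
Let $g$, $Z\neq\emptyset$ and $L$ be as in Lemma \ref{l:touch}. Put $V=\nabla g$, $\delta(x)=\dist(x,Z)$ and $r_1=1/(20L)$. Then
$$\int_0^{r_1}\int_{\delta(x)\leq r_1}\frac{|V(x)-V*\kappa_r(x)|^2}{(r+\delta(x))^{3/2}\,r^{3/2}}\,dx\,dr\ll_L1.$$
\end{lem}

\begin{proof}
Implied constants depend on $L$. On $Z$ the map $V$ is bounded by $2L$, and hence Lipschitz by \eqref{e:grad}. Extend it to a compactly supported Lipschitz map $V_1$ on $\R^d$, and let $V_2=V-V_1$. By \eqref{e:grad}, $|V_2|\ll\delta$ wherever $\delta\leq10r_1$.

Consider first the region $\delta\leq4r$, where we bound the denominator from below by $r^3$. Since $\kappa$ is even, $1-\widehat\kappa(\xi)\ll\min\{1,|\xi|^2\}$, and Plancherel's theorem gives
$$\int_0^\infty\|V_1-V_1*\kappa_r\|_2^2\,\frac{dr}{r^3}\ll\|\nabla V_1\|_2^2\ll1.$$
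The contribution of $V_2$ is $\ll\int_0^{r_1}\int_{\delta\leq5r}\delta^2r^{-3}\,dx\,dr\ll1$.

In the region $\delta>4r$, consider a layer $t<\delta\leq2t$ with $t<r_1$ dyadic, so that $r<t/2$. Cover the layer by boundedly overlapping balls $B_{t/4}(y)$ centered in it. By \eqref{e:grad}, $V$ has oscillation $O(t)$ on $B_t(y)$. So the measure $\Delta g$ has mass $O(t^d)$ on $B_{3t/4}(y)$, and by convexity the same holds for $|D^2g|$. Therefore
$$\int_{B_{t/4}(y)}|V-V*\kappa_r|^2\ll t\int_{B_{t/4}(y)}|V-V*\kappa_r|\ll rt^{d+1}.$$
As $\int_0^trt\cdot(tr)^{-3/2}\,dr=2$, the layer contributes $O(|\{t/2<\delta\leq3t\}|)$. The sum of these over $t$ is bounded.
\end{proof}

We now combine these lemmas. The use of paraboloids and affine renormalization follows a pattern familiar from \cite{Caffarelli}.

\begin{proof}[Proof of Theorem \ref{t:max}]
Let $C_k$ be the best constant in the asserted inequality, over all $\phi$, $p_0$ and $s_0$, when the supremum is restricted to $j\leq k$. We must bound $C_k$ independently of $k$. By \eqref{e:affine} and John's theorem we may assume that $p_0=0$, $s_0=1$, $\min\phi=\phi(0)=0$, and that $S(0,1)$ contains a unit ball and has diameter at most $2d$. Writing $Q=Q(0,1)$, we then have $m(0,1)\asymp|Q|\asymp1$.

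For $p\in Q$ and $s\leq1$, Lemma \ref{l:engulf} gives
$$S(p,s)\subset S(0,2)\subset B_{4d},\qquad Q(p,s)\subset U^*:=\{u:\|u\|_{0,1}<1\}\subset B_1.$$
The rescaled function
\begin{equation}\label{e:rescale}
\tilde\phi(x)=\psi_p(x_p+\sqrt s\,x)/s
\end{equation}
satisfies $\tilde G(u,1)=G(p+\sqrt s\,u,s)$, and Lemma \ref{l:single}(i) applies to it with $D\asymp s^{-1/2}$. Covering $Q$ by small balls, we get
\begin{equation}\label{e:top}
\int_QG(p,s)^2\,dp\ll_s1.
\end{equation}
In particular $C_k<\infty$.

Note that $0\leq\phi^*\leq1$ on $U^*$. Let $\eta>0$. Apply Lemma \ref{l:touch} to $\phi$ on the interior of $S(0,2)$ and to $\phi^*$ on $U^*$, obtaining sets $Z$ and $Z^*$. Consider the pairs $(p,s)$ with $p\in Q$ and $s\in\{1,\frac12,\ldots,2^{-k}\}$. Call such a pair \emph{good} if $S(p,s)$ meets $Z$ and $Q(p,s)$ meets $Z^*$.

The remaining pairs fall into two families, those with $S(p,s)\subset S(0,2)\setminus Z$ and those with $Q(p,s)\subset U^*\setminus Z^*$. Apply Lemma \ref{l:cover} to each family, and the definition of $C_k$ to each selected cell. This shows that these pairs contribute to the integral at most
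\begin{equation}\label{e:bad}
C_k\sum_im_i^q|Q_i|\ll_qC_k\,(\eta^{q/2}+\eta^{1-q/2}).
\end{equation}

We turn to the good pairs, allowing constants to depend on $L$. Put $D=10L$ and define $s_1$ by $3D\sqrt{s_1}=r_1$. The heights $s>s_1$ contribute $O(1)$ by \eqref{e:top}. So let $(p,s)$ be good with $s\leq s_1$, and pick $p^*\in Q(p,s)\cap Z^*$ and $y\in S(p,s)\cap Z$. For $x\in S(p^*,6s)$ we have
$$u\cdot x-6s\leq\phi^*(p^*+u)-\phi^*(p^*)\leq u\cdot\nabla\phi^*(p^*)+L|u|^2\qquad(|u|\leq1/L).$$
Taking $|u|=\sqrt{6s}$ gives $|x-\nabla\phi^*(p^*)|\leq2L\sqrt{6s}$. By Lemma \ref{l:engulf}, $S(p,4s)\subset S(p^*,6s)$, so $S(p,4s)$ has diameter at most $D\sqrt s$. Similarly, with $V=\nabla\phi$,
$$0\leq\psi_p(y+z)\leq s+z\cdot(V(y)-p)+L|z|^2\qquad(|z|\leq1/L),$$
so $|V(y)-p|\leq2L\sqrt s$. The ball $B_{(D+2)\sqrt s}(x_p)$ lies within distance $3D\sqrt s$ of $y$. By \eqref{e:grad} we conclude that on this ball
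\begin{equation}\label{e:ball}
|V-p|\ll\sqrt s\quad\text{and}\quad\delta:=\dist(\cdot,Z)\leq3D\sqrt s.
\end{equation}
Hence Lemma \ref{l:single}(ii) applies to the function \eqref{e:rescale}, with $D'=O(1)$. After rescaling it reads
$$\int_{B_{c\sqrt s}(p)}(G(p',s)-C)_+^2\,dp'\ll s^{-3/4}\int_0^{\sqrt s}\int_{B_{(D+1)\sqrt s}(x_p)}|V-V*\kappa_r|^2\,dx\,\frac{dr}{r^{3/2}}.$$

For each $s\leq s_1$, sum this over a maximal $c\sqrt s$-separated set of slopes $p$ for which $(p,s)$ is good. The union $\Omega_s$ of the balls on the left contains all such slopes. By \eqref{e:ball} the balls on the right have bounded overlap, and they lie in $\{\delta\leq3D\sqrt s\}$. The sum of $s^{-3/4}$ over dyadic $s$ with $\sqrt s\geq\max\{r,\delta/(3D)\}$ is $O((r+\delta)^{-3/2})$. So Lemma \ref{l:square} yields
$$\sum_{s\leq s_1}\int_{\Omega_s}(G(p,s)-C)_+^2\,dp\ll1.$$
Thus the good pairs contribute $O_{\eta}(1)$. Together with \eqref{e:bad}, and with $\eta$ small in terms of $d$ and $q$, this gives $C_k\leq O_q(1)+\frac12C_k$. Since $C_k$ is finite, the theorem follows.
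\end{proof}

\section{Fourier asymptotics in generic directions}\label{s:fourier}

From now on implied constants may depend on $K$. Fix a nonnegative $\omega\in C_c^\infty((\frac12,4))$ that equals $1$ on $[1,2]$, and write
$$\langle g_1,g_2\rangle_T=\frac1T\int\omega(R/T)\,g_1(R)\overline{g_2(R)}\,dR.$$
We split $\widehat\chi_K$ into the contributions of the two supporting hyperplanes orthogonal to the frequency.

\begin{prop}\label{p:fourier}
There are functions $W_\xi(R)$ and a nonnegative Borel function $W^*(\xi)$, homogeneous of degree $-\frac{n+1}2$ and lying in $L^q(S^{n-1})$ for every $q<2$, such that the following hold for all $\xi,\xi'$ outside a null set.
\begin{enumerate}
\item[(i)] $R^{\frac{n+1}2}\widehat\chi_K(R\xi)=W_\xi(R)+\overline{W_{-\xi}(R)}$ for all $R>0$.
\item[(ii)] $\langle W_\xi,W_{\xi'}\rangle_T\ll W^*(\xi)W^*(\xi')<\infty$ for all $T>0$.
\item[(iii)] If $1\leq|\xi|,|\xi'|\leq T^{1/8}$ and $|h(\xi)-h(\xi')|\geq T^{-1/4}$, then
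$$\langle W_\xi,W_{\xi'}\rangle_T\ll T^{-1/16}\,W^*(\xi)W^*(\xi')+T^{-1}.$$
\item[(iv)] As $T\to\infty$,
$$\Big\|W_\xi(R)-\frac{\sqrt{f(\xi)}}{2\pi}\,e\Big(\frac{n+1}8-Rh(\xi)\Big)\Big\|_T\to0.$$
\end{enumerate}
\end{prop}

\begin{proof}
Almost every $\xi$ has a unique coordinate of largest absolute value. We describe the construction when this is the last coordinate, the other cases being the same. Write
$$K=\{(x,z)\in\R^d\times\R:\phi_-(x)\leq z\leq-\phi_+(x)\},$$
where $\phi_\pm\in\cC$ are bounded on their common domain, the projection of $K$. Then $\phi_\pm^*(p)=h(p,\pm1)$. For $\xi=\lambda(p,\pm1)$, with $\lambda>0$ and $p\in(-1,1)^d$, take $\phi=\phi_\pm$ and define
$$W_\xi(R)=\frac{iR^{d/2}}{2\pi\lambda}\,e(-Rh(\xi))\int e(\lambda R\psi_p(x))\,dx,\qquad W^*(\xi)=\lambda^{-\frac{n+1}2}\sup_{s\text{ dyadic}}G(p,s).$$
Carrying out the integration over $z$ in $\widehat\chi_K$ gives (i). There is a dyadic $s_0$ such that $G(p,s)=0$ for all $s>s_0$ and $p\in[-1,1]^d$. This cube is covered by finitely many cells $Q(p_0,s_0)$, so Theorem \ref{t:max} shows that $W^*\in L^q(S^{n-1})$ for $q<2$.

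We keep only those $\xi$ for which $W^*(\xi)<\infty$ and $h$ has a second order expansion at $\xi$. Then $\phi^*$ is differentiable at $p$, so $\psi_p$ vanishes only at $x_p=\nabla\phi^*(p)$. Inserting the partition of unity gives
\begin{equation}\label{e:W}
W_\xi(R)=\frac{i\,e(-Rh(\xi))}{2\pi\lambda^{(n+1)/2}}\sum_{s\text{ dyadic}}(\lambda Rs)^{d/2}I_{p,s}(\lambda Rs).
\end{equation}
Put $X=\lambda Ts$. Since $d\geq2$, the definition of $G$ gives
\begin{equation}\label{e:piece}
\big\|(\lambda Rs)^{d/2}I_{p,s}(\lambda Rs)\big\|_T^2\leq2\int_X^{2X}\tau^{d-1}|I_{p,s}(\tau)|^2\,d\tau\ll\min\{X,X^{-1}\}^{1/4}G(p,s)^2.
\end{equation}
Summing over $s$ we get $\|W_\xi\|_T\ll W^*(\xi)$ for all $T$, which implies (ii).

In (iii) we may assume that $T$ is large. Write $W_\xi=W_\xi'+W_\xi''$, where $W'_\xi$ consists of the terms of \eqref{e:W} with $s\leq T^{-1/2}$. By \eqref{e:piece},
$$\langle W'_\xi,W'_\xi\rangle_T^{1/2}\ll W^*(\xi),\qquad\langle W''_\xi,W''_\xi\rangle_T^{1/2}\ll T^{-1/16}\,W^*(\xi).$$
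So it remains to bound $\langle W'_\xi,W'_{\xi'}\rangle_T$. Now $R^{-d/2}W_\xi'(R)$ is the Fourier transform of a measure of total variation $O(1)$ supported within $2T^{-3/8}$ of $h(\xi)$, and similarly for $\xi'$. Hence
$$\langle W'_\xi,W'_{\xi'}\rangle_T\ll\sup_{|y|\geq\frac12T^{-1/4}}\Big|\frac1T\int\omega(R/T)R^de(Ry)\,dR\Big|\ll T^{-1}.$$

For (iv) let $H$ be the Hessian of $\phi^*$ at $p$. The matrix $D^2h(\xi)$ annihilates $\xi$, so its adjugate is $f(\xi)\,\xi\otimes\xi$. Comparing the last diagonal entries gives $\det H=f(p,\pm1)=\lambda^{n+1}f(\xi)$. By convex duality \cite[Theorem 13.5]{Rock}, the support function of $t^{-1/2}(S(p,t)-x_p)$ is
$$u\mapsto\inf_{a>0}\frac{g_t(au)+1}a,\qquad\text{where}\quad g_t(u)=\frac{\phi^*(p+\sqrt t\,u)-\phi^*(p)-\sqrt t\,u\cdot x_p}t.$$
As $t\to0$ we have $g_t(u)\to\frac12u\cdot Hu$ locally uniformly, and $g_t(au)/a$ is nondecreasing in $a$. So the infimum tends to $(2u\cdot Hu)^{1/2}$. The rescaled sections therefore converge to the possibly degenerate ellipsoid with this support function, and
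$$t^{-d/2}|S(p,t)|\to\frac{(2\pi)^{d/2}}{\Gamma(d/2+1)}\sqrt{\det H}.$$
It follows that $I_{p,s}(\tau)\to\sqrt{\det H}\,I_0(\tau)$ as $s\to0$, locally uniformly in $\tau$, where
$$I_0(\tau)=\frac{(2\pi)^{d/2}}{\Gamma(d/2)}\int\beta(t)\,t^{d/2-1}e(\tau t)\,dt.$$
For $r,\e>0$ the Gamma integral gives $\sum_ss^{d/2}I_0(s(r+i\e))=(\e-ir)^{-d/2}$. Letting $\e\to0$ and using the rapid decay of $I_0$, we obtain
$$\sum_{s\text{ dyadic}}(rs)^{d/2}I_0(rs)=e(d/8).$$
Multiply this identity by $\sqrt{\det H}$, take $r=\lambda R$, and compare with the sum in \eqref{e:W} in the norm $\|\cdot\|_T$. For fixed $Y>1$, the terms with $\lambda Ts\in[Y^{-1},Y]$ differ by $o(1)$ as $T\to\infty$. By \eqref{e:piece} and the decay of $I_0$, the other terms of both sums contribute $O_\xi(Y^{-1/8})$. Letting $Y\to\infty$ and noting that $i\,e(d/8)=e(\frac{n+1}8)$ proves (iv).
\end{proof}

\section{Almost periodicity of the remainder}\label{s:ap}

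Let $\rho$ now be a Schwartz function on $\R^n$ whose Fourier transform is even, takes values in $[0,1]$, equals $1$ near the origin and is supported in $B_1$. For dyadic $T\geq1$ put $M=M(T)=T^{1/(20n)}$ and
$$F_{\Lambda,T}(R)=R^{\frac{n+1}2}\sum_{v\in\Lambda^*\setminus\{0\}}\widehat\rho(v/M)\,\widehat\chi_K(Rv).$$
The next lemma lists everything we use about a generic lattice.

\begin{lem}\label{l:generic}
Almost every $\Lambda\in\cX$ has the following properties.
\begin{enumerate}
\item[(i)] $\|F_\Lambda-F_{\Lambda,T}\|_T\to0$ as $T\to\infty$ through dyadic values.
\item[(ii)] For all large dyadic $T$, any two linearly independent $v,v'\in\Lambda^*\cap B_M$ satisfy $|h(v)-h(v')|\geq T^{-1/4}$.
\item[(iii)] No nonzero point of $\Lambda^*$ lies in the null set of Proposition \ref{p:fourier}, and $\sum_{v\in\Lambda^*\setminus\{0\}}W^*(v)^2<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
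Let $\rho_M(y)=M^n\rho(My)$ and $g=\chi_{RK}-\chi_{RK}*\rho_M$. Poisson summation for the Schwartz function $\chi_{RK}*\rho_M$ gives
$$F_\Lambda(R)-F_{\Lambda,T}(R)=R^{-\frac{n-1}2}\sum_{v\in\Lambda}g(v).$$
We have $\int g=0$ and $g(0)=O(1)$. By convexity the symmetric difference of $RK$ and $RK+y$ has volume $O(R^{n-1}|y|)$, so $\|g\|_2^2\ll R^{n-1}/M$. Thus by \eqref{e:var},
$$\int_\cX\|F_\Lambda-F_{\Lambda,T}\|_T^2\,d\mu(\Lambda)\ll M^{-1}.$$
This is summable over dyadic $T$, which proves (i).

Since the origin is an interior point of $K$, we have $h(\xi)\asymp|\xi|$, and the volume of $\{h\leq t\}$ is a constant multiple of $t^n$. Hence the pairs in $B_M\times B_M$ with $|h(\xi)-h(\xi')|<T^{-1/4}$ form a set of measure $O(M^{2n-1}T^{-1/4})$. This is also summable, so (ii) follows from \eqref{e:rogers} and the Borel--Cantelli lemma.

Finally, choose $q$ with $\frac{2n}{n+1}<q<2$. Then $(W^*)^q$ is integrable on $\{|\xi|\geq1\}$. By \eqref{e:siegel}, for almost every $\Lambda$ the nonzero points of $\Lambda^*$ avoid the null set and $\sum_{v\neq0}W^*(v)^q<\infty$. As $q<2$, this implies (iii).
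\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Lambda$ be as in Lemma \ref{l:generic}, and allow constants to depend on it. All sums run over nonzero vectors of $\Lambda^*$. For $N\geq1$, Proposition \ref{p:fourier}(i) gives
$$F_{\Lambda,T}=2\,\mathrm{Re}\sum_{|v|\leq N}\widehat\rho(v/M)W_v+2\,\mathrm{Re}\,Y_{N,T},\qquad Y_{N,T}=\sum_{|v|>N}\widehat\rho(v/M)W_v.$$
For fixed $N$, Proposition \ref{p:fourier}(iv) shows that the first term differs from $P_N$ by $o(1)$ in the norm $\|\cdot\|_T$.

To bound the second term we expand $\langle Y_{N,T},Y_{N,T}\rangle_T$. For linearly dependent pairs we use Proposition \ref{p:fourier}(ii). For independent pairs we use Proposition \ref{p:fourier}(iii), which applies by Lemma \ref{l:generic}(ii). There are $O(M^n)$ vectors in the sum, so by the Cauchy--Schwarz inequality, for large dyadic $T$,
$$\|Y_{N,T}\|_T^2\ll\Sigma_N+T^{-1/16}M^n\sum_vW^*(v)^2+T^{-1}M^{2n},$$
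where $\Sigma_N$ is the sum of $W^*(v)W^*(v')$ over the dependent pairs with $|v|,|v'|>N$. As $M^n=T^{1/20}$, the last two terms tend to zero with $T$. By homogeneity and Lemma \ref{l:generic}(iii), the sum over all dependent pairs is
$$\zeta\Big(\frac{n+1}2\Big)^2\sum_{v\in\Pi}\big(W^*(v)+W^*(-v)\big)^2<\infty,$$
so $\Sigma_N\to0$ as $N\to\infty$. Together with Lemma \ref{l:generic}(i), this shows that
$$\limsup_{T\to\infty,\ T\text{ dyadic}}\|F_\Lambda-P_N\|_T^2\ll\Sigma_N.$$
The theorem follows on covering $[1,T]$ by dyadic intervals.
\end{proof}

\section{The limit distribution}\label{s:law}

The passage from almost periodicity to a limit law goes as in \cite{HB,Bleher}.

\begin{proof}[Proof of Corollary \ref{c:law}]
Let $\nu_T$ and $\nu_{N,T}$ be the laws of $F_\Lambda(R)$ and $P_N(R)$ for $R$ uniform in $[1,T]$. We use the quadratic Wasserstein metric, which is complete, and in which convergence implies weak convergence and convergence of the first two moments. By the Kronecker--Weyl theorem, $\nu_{N,T}$ converges as $T\to\infty$ to a measure $\nu_{N,\infty}$. Since $h(v)>0$, this measure has mean zero and variance
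$$\frac1{2\pi^2}\sum_{\lambda>0}\Big(\sum_{|v|\leq N,\ h(v)=\lambda}\sqrt{f(v)}\Big)^2.$$
The distance between $\nu_T$ and $\nu_{N,T}$ is at most the root mean square of $F_\Lambda-P_N$ on $[1,T]$. So by Theorem \ref{t:main} the family $\nu_T$ is Cauchy as $T\to\infty$, and its limit $\nu_\Lambda$ is also the limit of $\nu_{N,\infty}$. This gives the mean and the variance of $\nu_\Lambda$. It also gives $\int_1^TF_\Lambda^2=\sigma_\Lambda^2T+o(T)$, and the formula for $\int_1^TE_\Lambda^2$ follows by partial integration.

If the affine surface area vanishes, then $\{f>0\}$ is a null set, and by \eqref{e:siegel} almost every $\Lambda^*$ avoids it. Otherwise this cone has infinite volume. Applying \eqref{e:var} to indicator functions of large subsets of it shows that almost every $\Lambda^*$ meets it in a nonzero point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ball}]
Here $h(v)=|v|$ and $f(v)=|v|^{-n-1}$. We first check that for almost every $\Lambda$ the lengths $|v|$, $v\in\Pi$, are linearly independent over $\mathbb Q$. Let $a_1,\ldots,a_k\in\Z^n$ be nonzero and pairwise non-proportional, and let $c_1,\ldots,c_k$ be nonzero integers. The function $g\mapsto\sum_ic_i|a_ig|$ on $n\times n$ matrices is real analytic on the connected dense open set where no $a_ig$ vanishes. It is not identically zero, because it fails to be differentiable where exactly one $a_ig$ vanishes. Its zero set is therefore a cone of measure zero, and so it meets $\SL_n(\R)$ in a null set.

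By the Kronecker--Weyl theorem, $\nu_{N,\infty}$ is then the law of the sum obtained from $P_N$ on replacing $R|v|$ by $\theta_v$ for each $v\in\Pi$. As $N\to\infty$ these sums converge in $L^2$ to the series in the statement, which identifies $\nu_\Lambda$.

The function $\varphi$ is continuous, nonconstant and has mean zero. Also, for large $y$,
$$\sum_{v\in\Pi,\ |v|\leq y}|v|^{-\frac{n+1}2}\asymp y^{\frac{n-1}2},\qquad\sum_{v\in\Pi,\ |v|>y}|v|^{-n-1}\asymp y^{-1}.$$
Near the origin the characteristic function of $\varphi(\theta_v)$ is at most $e^{-ct^2}$ in modulus. Using the factors with $|v|$ larger than a suitable multiple of $|t|^{2/(n+1)}$, we see that the characteristic function of $\nu_\Lambda$ is $O(\exp(-c'|t|^{2n/(n+1)}))$. Since $2n/(n+1)>1$, the measure has an entire density.

For the upper bound on the tails, take $y$ to be a small multiple of $x^{2/(n-1)}$. The terms with $|v|\leq y$ then sum to at most $x/2$ in absolute value. By Hoeffding's inequality the sum of the others exceeds $x/2$ in absolute value with probability $O(\exp(-cx^2y))$. For the lower bound, take $y$ to be a large multiple of $x^{2/(n-1)}$. With probability at least $\exp(-Cy^n)$ we have $\varphi(\theta_v)\geq\frac12\max\varphi$ for all $|v|\leq y$, and then these terms sum to at least $2x$. Independently, by Chebyshev's inequality, the sum of the others is at most $x$ in absolute value with probability at least $\frac12$. Both $x^2y$ and $y^n$ are comparable to $x^{2n/(n-1)}$. The negative tail is treated in the same way.
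\end{proof}

\end{document}
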